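\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ol}{\Omega^{\log}}
\DeclareMathOperator{\Tot}{Tot}

\title[Chern-Dold character and pairs of pants]{Chern-Dold character in logarithmic cobordisms and semiabelian theta divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buchstaber and Veselov showed that $(n+1)!$ times the $n$-th coefficient of the Chern-Dold character is the class of a smooth theta divisor. We extend their theorem to semiabelian varieties in any characteristic. For algebraic tori the factorial disappears, and the coefficient itself is represented by a pair of pants. In characteristic zero we prove that the pairs of pants freely generate the logarithmic cobordism ring over the integers, and that the integral Chern-Dold character of any smooth variety is the tautological map from algebraic to logarithmic cobordisms. We also solve the logarithmic Milnor-Hirzebruch problem: in dimension at least two every set of integers is the set of logarithmic Chern numbers of an irreducible variety.
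\end{abstract}

\maketitle

\section{Introduction}

The Chern-Dold character, introduced by Buchstaber \cite{B}, is the multiplicative transformation
$$
ch_U:U^*(X)\to H^*(X,\Omega_U\otimes\mathbb Q)
$$
which extends the inclusion of the complex cobordism ring $\Omega_U$ into $\Omega_U\otimes \mathbb Q$. It sends the first Chern class in cobordisms to the series
\begin{equation}\label{beta}
\beta(z)=z+\sum_{n\ge1}b_nz^{n+1},\qquad b_n=\frac{[\mathcal B^{2n}]}{(n+1)!},\quad [\mathcal B^{2n}]\in\Omega_U,
\end{equation}
in the ordinary first Chern class $z$. Buchstaber and Veselov \cite[Theorem 1.1]{BV} proved that $[\mathcal B^{2n}]$ is the class of the theta divisor $\Theta^n$ of a general principally polarised complex abelian variety of dimension $n+1$. Recent applications can be found in \cite{BK,BV2}.

The coefficient $b_n$ itself has Todd genus $(-1)^n/(n+1)!$, so no closed manifold represents it. The $b_n$ generate the polynomial ring
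$$
\Lambda=\ZZ[b_1,b_2,\dots]\subset\Omega_U\otimes\mathbb Q
$$
of all classes with integer Chern numbers, and $ch_U$ is defined over this ring \cite{B}. We show that $\Lambda$ is a cobordism ring in its own right, and that its generators $b_n$ are again theta divisors, now of algebraic tori.

A \emph{pair} $(Y,D)$ is a smooth variety $Y$ with a reduced simple normal crossing (snc) divisor $D$, called the boundary. We regard it as a compactification of its \emph{interior} $Y\setminus D$. For projective $Y$ let $\langle Y,D\rangle\in\Lambda$ be the element whose Chern numbers are those of the logarithmic tangent bundle. Over $\mathbb C$ and for $D=\emptyset$ this is the cobordism class of $Y$.

Let $0\le r\le n+1$ and let $A$ be a principally polarised abelian variety of dimension $n+1-r$. Take $r+1$ translates of its theta divisor, with line bundles $L_i$ and equations $\theta_i$. The projective bundle $\bar G=\operatorname{Proj}\operatorname{Sym}(L_0\oplus\dots\oplus L_r)$ has coordinates $x_i\in H^0(\OO(1)\otimes L_i^{-1})$, and the complement of the divisor $x_0\cdots x_r=0$ is a semiabelian variety of toric rank $r$. Its \emph{theta divisor} (cf.\ \cite{Al}) is
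\begin{equation}\label{theta}
\Theta^{n,r}=\{x_0\theta_0+\dots+x_r\theta_r=0\}\subset\bar G,
\end{equation}
with the boundary $x_0\cdots x_r=0$. Thus $\Theta^{n,0}=\Theta^n$. At the other end $\Pi^n:=\Theta^{n,n+1}$ is $\PP^n$ with $n+2$ hyperplanes in general position, the \emph{pair of pants} of Mikhalkin \cite{Mik}.

\begin{Theorem}\label{T1}
Let $n\ge1$ and $0\le r\le n+1$. Over an algebraically closed field of any characteristic, a general $\Theta^{n,r}$ is a smooth irreducible projective variety with snc boundary, and
$$
\langle\Theta^{n,r}\rangle=\frac{[\mathcal B^{2n}]}{r!}.
$$
In particular, the Chern-Dold character is given without denominators by
\begin{equation}\label{main}
\beta(z)=z+\sum_{n\ge1}\langle\Pi^n\rangle z^{n+1}.
\end{equation}
\end{Theorem}

The theorem of \cite{BV} is the case $r=0$ over $\mathbb C$. So far (\ref{main}) is only an identity of Chern numbers, and our main task is to turn it into a statement about cobordisms.

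Define the \emph{logarithmic cobordism group} $\Ol_*(X)$ as the group generated by pairs which are projective over $X$, with two relations. Blowing up a stratum of the boundary does not change the class. If a pair degenerates into two components, then its class is the sum of their classes, the double locus being added to both boundaries. The precise definition is in Section 2.

\begin{Theorem}\label{T2}
Over a field $k$ of characteristic zero the pairs of pants are free polynomial generators of the logarithmic cobordism ring:
$$
\Ol_*(k)=\ZZ\bigl[[\Pi^1],[\Pi^2],\dots\bigr].
$$
The map $[Y,D]\mapsto\langle Y,D\rangle$ is an isomorphism of this ring onto $\Lambda$.
\end{Theorem}

As a corollary, every projective pair of dimension $n$, and in particular every smooth projective variety, has the integral decomposition
\begin{equation}\label{decom}
[Y,D]=\sum_{|\lambda|=n}c^\nu_\lambda(Y,D)\,[\Pi^\lambda],\qquad \Pi^\lambda=\Pi^{\lambda_1}\times\dots\times\Pi^{\lambda_s},
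\end{equation}
where $c^\nu_\lambda$ are the monomial normal Chern numbers. The theta divisors $\Theta^n$, by contrast, generate $\Omega_U$ only over $\mathbb Q$.

The whole character has a similar description. Let $\Omega_*(X)$ be the algebraic cobordism group of Levine and Morel \cite{LM}, and let $Q(E)$ be the multiplicative characteristic class given by $Q(z)=z/\beta(z)$, that is, the Todd class in cobordisms.

\begin{Theorem}\label{T3}
For every quasi-projective scheme $X$ over a field of characteristic zero the map
$$
\tau:\Ol_*(X)\to CH_*(X)\otimes\Lambda,\qquad [f:(Y,D)\to X]\mapsto f_*\bigl(Q(T_Y(-\log D))\cap[Y]\bigr),
$$
is an isomorphism. For smooth $X$, the isomorphism $Q(T_X)^{-1}\tau$ identifies the integral Chern-Dold character with the tautological map
$$
\iota:\Omega_*(X)\to\Ol_*(X),\qquad [Y]\mapsto[Y,\emptyset].
$$
\end{Theorem}

Irreducible representatives exist for many more classes than $b_n$, and one can even prescribe their interior. Write $e$ for the Euler characteristic, and also for the top Chern number $c_n$ on the degree $n$ part $\Lambda_n$ of $\Lambda$.

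\begin{Theorem}\label{T4}
Let $U$ be a smooth irreducible complex affine variety of dimension $n\ge3$. A class $x\in\Lambda_n$ is represented by a projective pair with interior $U$ if and only if $e(x)=e(U)$. For $n\ge4$ the same holds for every smooth irreducible quasi-projective $U$ which is not projective. For $n=2$ the statement is false.
\end{Theorem}

We deduce that for $n\ge2$ every class in $\Lambda_n$ has an irreducible representative (Theorem \ref{MH}).

Cobordism rings of snc pairs, with and without the blow-up relation, were introduced by Guzman \cite{Guz} for use in Donaldson-Thomas theory, and compared there with the ring of Levine and Pandharipande \cite{LP}. We claim no novelty for the isomorphism $\Ol_*(k)\otimes\mathbb Q\cong\Omega_*(k)\otimes\mathbb Q$. Our subject is the integral structure, for which the two theories differ. The idea of cutting a hypersurface into pairs of pants is due to Mikhalkin \cite{Mik}.

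The paper is organised as follows. Section 2 recalls algebraic cobordisms and defines the logarithmic ones. In Section 3 we study the semiabelian theta divisors. In Section 4, which is the core of the paper, we construct a logarithm of the formal group geometrically and prove Theorems \ref{T2} and \ref{T3}. Section 5 contains the proof of Theorem \ref{T4}, and the last section treats the Milnor-Hirzebruch problem.

\section{Algebraic and logarithmic cobordisms}

Write $Q(z)=1+\sum_{n\ge1}a_nz^n$, so that $\Lambda=\ZZ[a_1,a_2,\dots]$ as well. Put $T(Y,D)=T_Y(-\log D)$. For a projective pair of dimension $n$ we have
$$
\langle Y,D\rangle=\int_YQ(T(Y,D))=\sum_{|\lambda|=n}c_\lambda(Y,D)\,a_\lambda=\sum_{|\lambda|=n}c^\nu_\lambda(Y,D)\,b_\lambda .
$$
Here $a_\lambda=\prod a_{\lambda_i}$, $b_\lambda=\prod b_{\lambda_i}$, and $c_\lambda$, $c^\nu_\lambda$ are the Chern numbers of $T(Y,D)$ and $-T(Y,D)$ attached to the monomial symmetric functions. The coefficient of $a_1^n$ is $e(Y\setminus D)$. In any characteristic the classes with $D=\emptyset$ generate the subring $\Omega_U\subset\Lambda$, see \cite{Mer}.

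Let $S$ be a smooth divisor such that $D+S$ is snc. The residue and normal bundle sequences give
\begin{equation}\label{res}
\begin{gathered}
Q(T(Y,D))=Q(T(Y,D+S))\,Q(\OO(S)),\\
Q(T(Y,D+S))|_S=Q(T(S,D|_S)).
\end{gathered}
\end{equation}
A \emph{stratum} of $D$ is an irreducible component of an intersection of components of $D$. If $\pi:\tilde Y\to Y$ is the blow-up of a stratum and $\tilde D$ is the reduced preimage of $D$, then $T(\tilde Y,\tilde D)=\pi^*T(Y,D)$.

Let now $k$ have characteristic zero and let $X$ be quasi-projective. A \emph{double point degeneration} over $X$ is a projective morphism $\mathcal Y\to X\times\PP^1$, with $\mathcal Y$ smooth, whose fibre over $\infty$ is a smooth divisor $Y_\infty$ and whose fibre over $0$ is a sum $Y'+Y''$ of two smooth divisors meeting transversally. All these divisors may be empty or disconnected. We use three known facts.

\begin{itemize}
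\item[(F1)] The group $\Omega_*(X)$ is generated by projective morphisms from smooth varieties to $X$, with disjoint union as the sum. The relations are
$$
[Y_\infty]=[Y']+[Y'']-[\PP(N\oplus\OO)]
$$
for all double point degenerations, where $N$ is the normal bundle of $Y'\cap Y''$ in $Y'$ (Levine and Pandharipande \cite{LP}).

\item[(F2)] $\Omega_*$ is the universal oriented Borel-Moore homology theory. The ring $\Omega_*(k)$ is the Lazard ring $\LL\cong\Omega_U$, its formal group law $F$ is the universal one, and $\Omega_*\otimes_\LL\ZZ=CH_*$. Hence $CH_*$ maps canonically to every oriented theory with the additive law (Levine and Morel \cite[Chapters 4, 7]{LM}).

\item[(F3)] An oriented theory can be twisted by any series $\rho(u)=1+\cdots$ of degree zero over its coefficient ring. The groups and push-forwards stay the same, the first Chern class $u$ becomes $u\rho(u)$, and the fundamental class of a smooth $Y$ is multiplied by $\rho(T_Y)^{-1}$ (Quillen \cite{Quil}, see \cite[Section 7.4]{LM}).
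\end{itemize}

Twist $CH_*\otimes\Lambda$ by $\beta(z)/z$. By (F2) we get a map $\Omega_*(X)\to CH_*(X)\otimes\Lambda$ sending $[f:Y\to X]$ to $f_*(Q(T_Y)\cap[Y])$. On the coefficients it is the inclusion $\LL\subset\Lambda$, which classifies the law $\beta(\beta^{-1}(u)+\beta^{-1}(v))$. For smooth $X$ this map, divided by $Q(T_X)$, is the \emph{integral Chern-Dold character}. Over $\mathbb C$ it induces $ch_U$, by the Riemann-Roch theorem of \cite{B}.

We define $\Ol_*(X)$ as the group generated by the isomorphism classes of pairs $(Y,D)$ with a projective morphism $Y\to X$. The sum is the disjoint union, the grading is by $\dim Y$, and the relations are as follows.

\begin{itemize}
\item[(M)] $[\tilde Y,\tilde D]=[Y,D]$ for the blow-up of a stratum.
\item[(D)] For a double point degeneration $\mathcal Y$ and a divisor $\mathcal D$ such that $\mathcal D+Y'+Y''+Y_\infty$ is snc,
$$
[Y_\infty,\mathcal D|_{Y_\infty}]=[Y',(\mathcal D+Y'')|_{Y'}]+[Y'',(\mathcal D+Y')|_{Y''}].
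$$
\end{itemize}

The product of pairs makes $\Ol_*(k)$ a ring and $\Ol_*(X)$ a module over it. Projective morphisms induce push-forwards.

The map $\tau$ of Theorem \ref{T3} is well defined. It respects (M) because the logarithmic tangent bundle pulls back. For (D), apply the operator $Q(T(\mathcal Y,\mathcal D+Y'+Y''+Y_\infty))$ to the equality $[Y_\infty]=[Y']+[Y'']$ in $CH_*(\mathcal Y)$ and use (\ref{res}).

\section{Semiabelian theta divisors, Todd class and Chern-Dold character}

In this section $k$ is algebraically closed of any characteristic. Over $\mathbb C$ the first claim below is due to Andreotti and Mayer \cite{AM}. The proof in general is a standard tropical argument and may well be known.

\begin{prop}\label{smooth}
The theta divisor $\Theta$ of a general principally polarised abelian variety $A$ of dimension $g\ge1$ over $k$ is smooth. Any finite number of general translates of $\Theta$ form an snc divisor.
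\end{prop}

\begin{proof}
Smoothness is an open condition and the moduli space is irreducible \cite{FC}. So one example over an extension of $k$ is enough. Let $K$ be the completed algebraic closure of $k((q))$. On $M=\ZZ^{g+1}/\ZZ(1,\dots,1)$ consider the positive definite form
$$
(m,m')=\sum_{i<j}(m_i-m_j)(m'_i-m'_j).
$$
The pairing $q^{2(m,m')}$ embeds $M$ in the torus $\operatorname{Hom}(M,K^*)$. The quotient is a principally polarised abelian variety with theta function
$$
\theta(x)=\sum_{m\in M}q^{(m,m)}x^m
$$
(see \cite{Mum} and \cite[Chapter 6]{FvdP}). At a singular point $x$ of the theta divisor we would have
\begin{equation}\label{sing}
\sum_{m}q^{(m,m)}x^m\,(1\oplus m)=0\quad\text{in } K\otimes(\ZZ\oplus M).
\end{equation}

Let $\sigma\subset M$ index the terms of $\theta(x)$ of the largest absolute value. It is the set of minima of $\psi(m)=(m,m)+w(m)$ for some real linear function $w$. Take distinct $m,m'\in\sigma$ and put $d=m'-m$. Let $\chi_I$ be the indicator vector of the set $I$ where $d_i$ is maximal. Then
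$$
0\ge\psi(m)+\psi(m')-\psi(m+\chi_I)-\psi(m'-\chi_I)=2\sum_{i\in I,\,j\notin I}(d_i-d_j-1).
$$
All terms on the right are non-negative, so $d=\chi_I$ in $M$. A difference $\chi_I-\chi_J$ is an indicator vector modulo constants only when $I$ and $J$ are nested. Hence $\sigma$ consists of $m$ and the vectors $m+\chi_I$ for a chain of proper non-empty subsets $I$. Such $\chi_I$ are part of a basis of $M$. So the vectors $1\oplus m'$, $m'\in\sigma$, are linearly independent over $k$. Dividing (\ref{sing}) by a largest term and reducing modulo the maximal ideal, we get a contradiction.

The second claim is clear for $g=1$. For $g\ge2$ the Gauss map $\Theta\to\PP^{g-1}$ is finite, since $\OO(\Theta)|_\Theta$ is ample. So for $2\le s\le g+1$ the tuples $(y_1,\dots,y_s)\in\Theta^s$ with linearly dependent conormals form a set of dimension at most
$$
s(g-1)-(g-s+1)=(s-1)g-1.
$$
Its image under $(y_i)\mapsto(y_i-y_1)_{i\ge2}$ is not dense in $A^{s-1}$. Thus $s$ general translates meet transversally, and for $s=g+1$ they do not meet.
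\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Consider the locus in $\bar G$ where $x_i\ne0$ exactly for $i\in I$. Its intersection with $\Theta^{n,r}$ can be singular only where $\theta_i=0$ for all $i\in I$ and $\sum_{i\in I}x_i\,d\theta_i=0$. By Proposition \ref{smooth} there are no such points. (If $A$ is a point, the $\theta_i$ are non-zero constants.) So $\Theta^{n,r}$ is smooth and its boundary is snc. It is connected, being an ample divisor in a smooth projective variety of dimension at least two.

By the Euler sequence and (\ref{res}), the logarithmic tangent bundle of $\bar G$ has trivial Chern classes. With $\xi=c_1(\OO(1))$, formula (\ref{res}) gives
$$
\langle\Theta^{n,r}\rangle=\int_{\bar G}\xi\,Q(\xi)^{-1}=\int_{\bar G}\beta(\xi)=b_n\int_{\bar G}\xi^{n+1}.
$$
Put $g=n+1-r$. All $L_i$ have the same numerical class $L$, with $L^g=g!$. The class $\eta=\xi-L$ satisfies $\eta^{r+1}=0$ numerically. Hence
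$$
\int_{\bar G}\xi^{n+1}=\binom{n+1}{r}\int_{\bar G}\eta^rL^g=\frac{(n+1)!}{r!},
$$
and the theorem follows from (\ref{beta}).
\end{proof}

Denote by $(\PP^n,m)$ the projective space with $m$ hyperplanes in general position. By (\ref{res}),
\begin{equation}\label{hyp}
\langle\PP^n,m\rangle=\text{the coefficient of } z^n \text{ in } Q(z)^{n+1-m}.
\end{equation}
For $m=n+2$ we recover $b_n$, and for $m=n+1$, $n\ge1$, we get zero. The case $m=n$ describes the Todd class.

\begin{Corollary}
The Todd class of a line bundle with first Chern class $z$ is $Q(z)=\sum_{n\ge0}\langle\PP^n,n\rangle z^n$.
\end{Corollary}

\section{The logarithmic cobordism ring and the Landweber-Novikov algebra}

In this section $k$ has characteristic zero and $R=\Ol_*(k)$. We first show that adding a divisor to the boundary amounts to multiplication by a universal power series $\delta(u)$. We then show that $u/\delta(u)$ is a logarithm of the formal group.

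Let $(Y,D)$ be a pair over $X$ and $\mathbf L=(L_1,\dots,L_s)$ a list of line bundles on $Y$. Form the fibre product over $Y$ of their projective completions $\PP(L_i\oplus\OO)$. Take as the boundary the preimage of $D$ together with the $s$ divisors at infinity. Denote the class of this pair by $\Tot(Y,D;\mathbf L)\in\Ol_*(X)$, omitting $D$ if it is empty.

The same construction can be applied to the total space of a degeneration. So $\Tot$ satisfies (D) whenever $\mathbf L$ is defined on $\mathcal Y$. Let $Z$ be a smooth divisor with $D+Z$ snc. The blow-up of $Y\times\PP^1$ along $Z\times0$ gives
\begin{equation}\label{cone}
\Tot(Y,D+Z;\mathbf L)=\Tot(Y,D;\mathbf L)-\Tot(Z,D|_Z;\mathbf L,\OO(Z)).
\end{equation}

\begin{Lemma}\label{desc}
For any list $\mathbf L$ of line bundles on $X$ the rule $[f:Y\to X]\mapsto\Tot(Y;f^*\mathbf L)$ defines a homomorphism $\Tot_{\mathbf L}:\Omega_*(X)\to\Ol_*(X)$.
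\end{Lemma}

\begin{proof}
We check the relations (F1). Put $Z=Y'\cap Y''$. Its normal bundles in $Y'$ and $Y''$ are $N$ and $N^{-1}$. By (D) and (\ref{cone}),
$$
\Tot(Y_\infty;\mathbf L)=\Tot(Y';\mathbf L)+\Tot(Y'';\mathbf L)-\Tot(Z;\mathbf L,N)-\Tot(Z;\mathbf L,N^{-1}).
$$
The section at infinity of $\PP(N\oplus\OO)$ has normal bundle $N^{-1}$. Applied to this section, (\ref{cone}) reads
$$
\Tot(\PP(N\oplus\OO);\mathbf L)=\Tot(Z;\mathbf L,N)+\Tot(Z;\mathbf L,N^{-1}).\qedhere
$$
\end{proof}

The empty list gives the map $\iota$. It respects products, so $R$ is an $\LL$-algebra. Thus we have an oriented theory $h_*=R\otimes_\LL\Omega_*$ and $R$-linear maps
$$
\Phi:h_*(X)\to\Ol_*(X)
$$
extending $\iota$. They commute with push-forwards, and $\Phi$ is the identity when $X$ is a point.

For smooth $X$ the group $h_*(X)$ is a ring. We write $u(L)$ for the first Chern class in it and $\int$ for the push-forward to a point. Put $P(u)=\sum_{i\ge0}[\PP^i]u^i$. For $u=u(\OO(1))$ and any $f\in R[[u]]$,
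\begin{equation}\label{int}
\int_{\PP^i}f(u)=\text{the coefficient of } u^i \text{ in } f(u)P(u).
\end{equation}
Hence the series $\alpha_j(u)=u^j/P(u)$ has integral $1$ over $\PP^j$ and $0$ over all other $\PP^i$. Define
$$
t(u)=\sum_{j\ge0}\Tot(\PP^j;\OO(1))\,\alpha_j(u),\qquad \delta(u)=1-u\,t(u)\in R[[u]].
$$
The next lemma is in the spirit of the cobordism theory of bundles of Lee and Pandharipande \cite{LeeP}.

\begin{Lemma}\label{univ}
For line bundles $L_1,\dots,L_s$ on a smooth quasi-projective variety $Z$ we have
$$
\Tot(Z;L_1,\dots,L_s)=\Phi\Bigl(\prod_i t(u(L_i))\Bigr)\quad\text{in }\Ol_*(Z).
$$
\end{Lemma}

\begin{proof}
Let $d=\dim Z$. Write $L_i=M_i\otimes M_0^{-1}$, where $M_0,\dots,M_s$ are the pull-backs of $\OO(1)$ under the components of a morphism $Z\to(\PP^N)^{s+1}$ with $N\ge d$. By the projective bundle theorem, the graph of this morphism has class
$$
\sum_{\mathbf j}\gamma_{\mathbf j}\times[\PP^{\mathbf j}]\in\Omega_*(Z\times(\PP^N)^{s+1}),\qquad \PP^{\mathbf j}=\PP^{j_0}\times\dots\times\PP^{j_s},
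$$
for some $\gamma_{\mathbf j}\in\Omega_*(Z)$. Let $\OO_i(1)$ come from the $i$-th factor. Multiplying by $\prod_i\alpha_{j_i}(u(\OO_i(1)))$ and pushing forward to $Z$, we find $\gamma_{\mathbf j}=\prod_i\alpha_{j_i}(u(M_i))$.

Apply Lemma \ref{desc} to the graph, with the list $\mathbf L=(\OO_i(1)\otimes\OO_0(-1))_{i\ge1}$, and push forward to $Z$. This gives
\begin{equation}\label{G}
\Tot(Z;L_1,\dots,L_s)=\Phi\bigl(G(u(M_0),\dots,u(M_s))\bigr),
\end{equation}
where
$$
G(u_0,\dots,u_s)=\sum_{\mathbf j}\Tot(\PP^{\mathbf j};\mathbf L)\prod_i\alpha_{j_i}(u_i).
$$
We have $G(0,u_1,\dots,u_s)=\prod_{i\ge1}t(u_i)$. Taking $M_0=\OO$, we obtain the lemma for globally generated $L_i$.

In general fix a very ample $H$. Choose $m$ so large that, for $M_i=L_i\otimes H^m$, all $M_i\otimes H^{-j}$ with $0\le j\le d$ are globally generated. Consider both sides of the lemma for the bundles $M_i\otimes H^{-j}$ as functions of $j\ge0$. Use (\ref{G}) with $M_0=H^j$ for the left side. Then each side is $\Phi$ of a fixed power series in the $u(M_i)$ and in $[\pm j]_F(v)$, where $v=u(H)$ and $v^{d+1}=0$.

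Since $[j]_F(v)=\beta(j\beta^{-1}(v))$, the coefficient of $v^i$ in any power of $[\pm j]_F(v)$ is a polynomial in $j$ of degree at most $i$ over $\LL\otimes\mathbb Q$. Its values lie in the torsion-free ring $\LL$. So for $i\le d$ its $(d+1)$-st finite difference vanishes in $\LL$, and the same is then true of both our functions. They agree for $j=0,\dots,d$, hence for all $j\ge0$. It remains to take $j=m$.
\end{proof}

\begin{prop}\label{delta}
Let $D=D_1+\dots+D_s$ be an snc divisor on a smooth quasi-projective $Y$, with all $D_i$ smooth. Then
$$
[Y,D]=\Phi\Bigl(\prod_i\delta(u(\OO(D_i)))\Bigr)\quad\text{in }\Ol_*(Y).
$$
Hence $\Phi$ is surjective for every $X$, and $R$ is generated as an $\LL$-algebra by the coefficients of $\delta$.
\end{prop}

\begin{proof}
Put $D_I=\bigcap_{i\in I}D_i$, with $D_\emptyset=Y$. Repeated use of (\ref{cone}) gives
$$
[Y,D]=\sum_I(-1)^{|I|}\Tot\bigl(D_I;(\OO(D_i))_{i\in I}\bigr).
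$$
Now apply Lemma \ref{univ}, the equality $[D_I]=\prod_{i\in I}u(\OO(D_i))$ and the projection formula.
\end{proof}

\begin{prop}\label{log}
The series $\ell(u)=u/\delta(u)$ satisfies $\ell(F(u,v))=\ell(u)+\ell(v)$ in $R[[u,v]]$.
\end{prop}

\begin{proof}
On $\PP^a\times\PP^b$ take general divisors $U,V,W$ of bidegrees $(1,0)$, $(0,1)$, $(1,1)$. Let $f$ be a rational function with divisor $U+V-W$. Blow up $U\cap W$, and then the intersection of the strict transforms of $V$ and $W$. Call the result $\mathcal Y$, and let $\mathcal D$ be the sum of the exceptional divisors.

Only strata of $U+V+W$ have been blown up. Hence the strict transforms $\tilde U,\tilde V,\tilde W$ form an snc divisor together with $\mathcal D$. The divisor of $f$ on $\mathcal Y$ is $\tilde U+\tilde V-\tilde W$, and $\tilde W$ is disjoint from $\tilde U\cup\tilde V$. So $f:\mathcal Y\to\PP^1$ is a double point degeneration. Each strict transform, with its induced boundary, is obtained from the original divisor by blowing up strata. Thus (D) and (M) give, in $R$,
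$$
[W,(U+V)|_W]=[U,(V+W)|_U]+[V,(U+W)|_V].
$$
With $w=F(u,v)$, Proposition \ref{delta} turns this into
$$
\int_{\PP^a\times\PP^b}\bigl(w\,\delta(u)\delta(v)-u\,\delta(v)\delta(w)-v\,\delta(u)\delta(w)\bigr)=0.
$$
This holds for all $a,b\ge0$, so by (\ref{int}) the integrand is the zero series. Divide it by $\delta(u)\delta(v)\delta(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\varphi:\Lambda\to R$ be the ring homomorphism which sends $\beta$ to the compositional inverse of $\ell$. By Proposition \ref{log} it takes the law $\beta(\beta^{-1}(u)+\beta^{-1}(v))$ to $F$, so it is a homomorphism of $\LL$-algebras. Its image contains the coefficients of $\delta=u/\ell$. By Proposition \ref{delta} it is surjective.

The composition $\tau\varphi$ is an endomorphism of $\Lambda$ which fixes $\LL$. Since $\LL\otimes\mathbb Q=\Lambda\otimes\mathbb Q$ and $\Lambda$ is torsion-free, it is the identity. So $\varphi$ and $\tau$ are mutually inverse. Finally $\tau[\Pi^n]=b_n$ by (\ref{hyp}).
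\end{proof}

From now on we identify $R$ with $\Lambda$, so that $\ell=\beta^{-1}$.

\begin{proof}[Proof of Theorem \ref{T3}]
Twist $h_*$ by $1/\delta$, as in (F3). The new first Chern class is $\ell(u)$, so the new law is additive. By (F2) we get a $\Lambda$-linear map $\mu:CH_*(X)\otimes\Lambda\to h_*(X)$. It commutes with push-forwards and takes Chern roots $z_i$ to $\ell(u_i)$. It sends the fundamental class of a smooth $Y$ to $\delta(T_Y)$.

Since $Q(\ell(u))=\ell(u)/u=1/\delta(u)$, for every generator $[f:Y\to X]$ of $h_*(X)$ we have
$$
\mu\tau\Phi[f]=f_*\mu\bigl(Q(T_Y)\cap[Y]\bigr)=f_*\bigl(\delta(T_Y)^{-1}\delta(T_Y)\bigr)=[f].
$$
So $\mu\tau\Phi$ is the identity. As $\Phi$ is surjective, $\tau$ is injective.

If $Y$ is a resolution of a subvariety $Z\subset X$, then $\tau[Y,\emptyset]$ equals $[Z]$ plus a $\Lambda$-linear combination of cycles of smaller dimension. By induction on the dimension, $\tau$ is surjective. The last claim of the theorem follows from the description of the character in Section 2.
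\end{proof}

The two defining relations therefore imply a linear formula for all normal crossing degenerations. For the Euler characteristic it is the formula of A'Campo \cite{AC}.

\begin{Corollary}
Let $\mathcal Y\to X\times\PP^1$ be projective, with $\mathcal Y$ smooth. Suppose that the fibre $Y_\infty$ is a smooth divisor, that the fibre over $0$ is $\sum m_iY_i$ with distinct prime divisors $Y_i$, and that $\mathcal D+\sum Y_i+Y_\infty$ is snc. Then in $\Ol_*(X)$
$$
[Y_\infty,\mathcal D|_{Y_\infty}]=\sum_im_i\Bigl[Y_i,\Bigl(\mathcal D+\sum_{j\ne i}Y_j\Bigr)\Big|_{Y_i}\Bigr].
$$
\end{Corollary}

Indeed, both sides have the same image under $\tau$, by the argument at the end of Section 2.

The results of \cite{BV} on the Landweber-Novikov operations $S_\lambda$ also lose their denominators. The basis dual to $S_\lambda$ was found there to be $[\Theta^\lambda]/(\lambda+1)!=b_\lambda$. By Theorem \ref{T2} this is $[\Pi^\lambda]$. So $\Ol_*(k)$ is the dual of the Landweber-Novikov algebra over $\ZZ$. The relation $S_{(j)}\beta=\beta^{j+1}$ from \cite{BV} and (\ref{hyp}) give
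$$
S_{(j)}[\Pi^n]=[\PP^{n-j},n+2],\qquad 1\le j\le n.
$$
The pair on the right is the intersection of $j+1$ general translates of $\Pi^n$ by the torus.

\section{Representatives with prescribed interior}

In this section all pairs are complex, projective and irreducible, and their classes lie in $\Lambda$. Let $J_j\subset\Lambda$ be the ideal $(a_j,a_{j+1},\dots)$. In degree $n$ the ideal $J_2$ is the kernel of $e$, and $J_n$ is $\ZZ a_n$.

A smooth irreducible closed subvariety $Z\subsetneq Y$ is \emph{admissible} if in suitable local coordinates it is a coordinate subspace and $D$ is a union of coordinate hyperplanes. The components of $D$ not containing $Z$ cut out a boundary $\partial Z$. The \emph{blow-up of the pair} along $Z$ is $\tilde Y=\mathrm{Bl}_ZY$ with the reduced preimage $\tilde D$ of $D\cup Z$. If $Z\subset D$, it has the same interior as $(Y,D)$.

\begin{Lemma}\label{blow}
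Let $N$ be the normal bundle of $Z$ in $Y$, and $M$ its normal bundle in the intersection of the components of $D$ containing it. Then
$$
[\tilde Y,\tilde D]=[Y,D]-\int_{\PP(N\oplus\OO)}Q(T(Z,\partial Z))\,Q(M\otimes\OO(1)).
$$
If $Z$ has codimension $j$ and lies on exactly $j-1$ components of $D$, then
\begin{equation}\label{lead}
[\tilde Y,\tilde D]\equiv[Y,D]-a_j[Z,\partial Z]\pmod{J_{j+1}}.
\end{equation}
\end{Lemma}

\begin{proof}
Apply (D) to the blow-up of $Y\times\PP^1$ along $Z\times0$, with $\mathcal D$ the strict transform of $D\times\PP^1$. The special fibre consists of $(\tilde Y,\tilde D)$ and the bundle of lines $\PP(N\oplus\OO)$. The boundary of the latter consists of the preimage of $\partial Z$, the divisor at infinity, and a divisor of class $\OO(D_i)\otimes\OO(1)$ for each $D_i\supset Z$. The Euler sequence and (\ref{res}) now give the first formula. In the second case $M$ is a line bundle, and the push-forward of $c_1(M\otimes\OO(1))^i$ to $Z$ is $0$ for $i<j$ and $1$ for $i=j$.
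\end{proof}

In particular, blowing up a general point of a one-dimensional stratum subtracts exactly $a_n$, where $n=\dim Y$.

We need centres which can be used many times. Call a closed subvariety $Z\subset D$ a \emph{site} if a neighbourhood of $Z$ contains a smooth hypersurface $S\supset Z$ such that $D+S$ is snc there and $Z$ is a stratum of $D+S$. A site of codimension $j$ lies on exactly $j-1\ge1$ components of $D$, so (\ref{lead}) applies to it.

After blowing up a site, intersect the exceptional divisor with the strict transforms of $S$ and of $j-2$ of these components. The result is a new site, isomorphic to $(Z,\partial Z)$ as a pair. So one site allows us to subtract any non-negative multiple of $a_j[Z,\partial Z]$ modulo $J_{j+1}$.

Call a pair \emph{standard} if it is obtained from some $(\PP^i,m)$ with $1\le m\le i+2$ by a sequence of admissible blow-ups.

\begin{Lemma}\label{sites}
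Let $\dim Y=n$ and $D\ne\emptyset$. After admissible blow-ups with centres in the boundary, any given finite list of standard pairs of dimension at most $n-2$ occurs as a list of disjoint sites.
\end{Lemma}

\begin{proof}
We work over distinct general points of $D$, so it is enough to treat one pair. Start with $(\PP^i,m)$ and put $c=n-2-i+m$, so that $1\le c\le n$. Blowing up a point which lies on exactly $c'<n$ boundary components produces points lying on exactly $c'+1$ components. So we may assume that some point $y$ lies on exactly $c$ components.

Blow up $y$. The exceptional divisor is $E=\PP^{n-1}$ with $c$ coordinate hyperplanes. Let $S$ be the strict transform of a smooth hypersurface through $y$ with general tangent space. The intersection of $E\cap S$ with $n-2-i$ of the hyperplanes is a site isomorphic to $(\PP^i,m)$.

If $Z$ is a site and $W$ is admissible in $(Z,\partial Z)$, then $W$ is admissible for $D+S$. Blow up $Y$ along $W$. The strict transform of $Z$ is a site, isomorphic to the blow-up of $(Z,\partial Z)$ along $W$.
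\end{proof}

\begin{prop}\label{AB}
{\rm (A$_n$)} For $n\ge1$ the classes of standard pairs of dimension $n$ generate $\Lambda_n$ as a semigroup.

{\rm (B$_n$)} Let $n=\dim Y\ge2$ and $D\ne\emptyset$, and let $x\in\Lambda_n$ satisfy $e(x)=e(Y\setminus D)$. Admissible blow-ups with centres in the boundary lead to a pair which has a one-dimensional stratum and whose class lies in $x+\ZZ a_n$.
\end{prop}

\begin{proof}
Claim (A$_1$) holds because $[\PP^1,1]=a_1$ and $[\PP^1,3]=-a_1$. Let $n\ge2$ and assume (A$_i$) for $1\le i\le n-2$.

For each such $i$ choose finitely many standard pairs which generate $\Lambda_i$ as a semigroup. By Lemma \ref{sites} we can make all of them, and also a point, into disjoint sites. The point lies on a one-dimensional stratum. The class of our pair now differs from $x$ by an element of $J_2$.

Suppose that the difference lies in $J_j$, where $2\le j\le n-1$. Modulo $J_{j+1}$ it equals $a_jy$ with $y\in\Lambda_{n-j}$. Write $y$ as a non-negative combination of the classes of the sites of dimension $n-j$, and use each site the corresponding number of times. The difference moves into $J_{j+1}$, and the other sites are not affected. This proves (B$_n$).

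Apply (B$_n$) to $(\PP^n,n+1)$, and then blow up points of a one-dimensional stratum. We see that for every $x$ with $e(x)=0$ the class $x-Na_n$ is standard for all large $N$. The class $a_n=[\PP^n,n]$ is standard too, so our semigroup contains the kernel of $e$. Finally, $(\PP^n,1)$ has $e=1$, and its blow-up at two interior points has $e=-1$. This proves (A$_n$).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The condition $e(x)=e(U)$ is clearly necessary. Assume it. By Hironaka's theorem and (B$_n$) there is a pair $(Y,D)$ with interior $U$, with a one-dimensional stratum, and with class in $x+\ZZ a_n$. We can lower the coefficient of $a_n$ in steps of one. So it is enough to make this coefficient arbitrarily large while keeping the others.

Let $S$ be a general very ample divisor and put $T'=T(Y,D+S)$. Consider any sequence $\pi:\tilde Y\to Y$ of blow-ups of strata of the total transform of $D+S$, each lying in the boundary and in the strict transform of $S$. The interior stays equal to $U$. Let $L$ be the first Chern class of the normal bundle of the final strict transform $\tilde S$. By (\ref{res}),
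\begin{equation}\label{S}
[\tilde Y,\tilde D]=\int_YQ(T')+\int_{\tilde S}\pi^*Q(T')\,(a_1+a_2L+\dots+a_nL^{n-1}).
\end{equation}
In this way we can realise any sequence of blow-ups of strata of $(S,D|_S)$. Blowing up a boundary component $C$ of $\tilde S$ leaves the pair $\tilde S$ unchanged and replaces $L$ by $L-C$.

\emph{The case $n\ge4$.} Put $d=n-1\ge3$. Let $y$ be a point where $S$ meets a one-dimensional stratum of $D$, so that $y$ is a stratum of $(S,D|_S)$. We use only centres lying over $y$. Then only the term $a_n\int L^d$ in (\ref{S}) changes. So it suffices to find a boundary component $C$ over $y$, on a blow-up of $S$ along strata, with $(-C)^d>0$. Indeed, $(L-mC)^d$ then tends to $+\infty$ with $m$.

Blow up $y$ in $S$ and let $E=\PP^{d-1}$ be the exceptional divisor. If $d=3$, blow up two coordinate points of $E$ and let $C$ be the strict transform of $E$. Then $C^3=1-2=-1$. If $d\ge4$, blow up a coordinate line of $E$ and let $C$ be the new exceptional divisor. The line has normal bundle $\OO(1)^{d-2}\oplus\OO(-1)$, and $(-C)^d$ equals its degree $d-3>0$.

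\emph{The case $n=3$.} The surface $S\cap U$ is affine. By Goodman's theorem \cite{Good} its complement in $S$ supports an effective ample divisor $H$. Replace $L$ by $L-mH$. By (\ref{S}) the coefficient of $a_3$ increases by $m^2H^2+O(m)$, and that of $a_1a_2$ changes by $O(m)$.

We restore the latter with two operations, computed by Lemma \ref{blow}. The first is the blow-up of a general boundary point, which adds $-2a_1a_2-2a_3$. The second is the same blow-up followed by that of a general cubic curve in the exceptional plane. This curve has three boundary points, so its class is $-3a_1$. Hence the second operation adds $a_1a_2$ plus a fixed multiple of $a_3$. Thus $O(m)$ operations suffice, and they change the coefficient of $a_3$ by only $O(m)$. It remains to let $m\to\infty$.

\emph{The case $n=2$.} Take $U=(\mathbb C^*)^2$. On any pair with this interior $K_Y+D$ is effective and is not big, since $U$ has logarithmic geometric genus one and logarithmic Kodaira dimension zero. So $(K_Y+D)^2\le0$, and the classes with $e=0$ and $c_1^2>0$ do not occur.
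\end{proof}

For example, for even $n\ge4$ the coefficient $b_n$ is also represented by a compactification of $\mathbb C^n$.

\section{Discussion: Milnor-Hirzebruch problem}

Hirzebruch \cite{Hirz} asked which sets of integers are the Chern numbers of smooth irreducible projective varieties. Such numbers obey the Hattori-Stong congruences, discussed in \cite[Section 6]{BV}, and for surfaces they also obey inequalities. For pairs both kinds of restrictions disappear.

\begin{Theorem}\label{MH}
Let $n\ge2$. Every set of integers indexed by the partitions of $n$ is the set of logarithmic Chern numbers of a pair $(Y,D)$ with $Y$ a smooth irreducible rational complex projective variety. For $n=1$ the possible values of the only Chern number are the integers not exceeding $2$.
\end{Theorem}

\begin{proof}
For $n\ge3$ apply Theorem \ref{T4} to $U=C\times C'\times\mathbb C^{n-2}$, where $C$ and $C'$ are complements of finite subsets of $\mathbb C$. The product $e(C)e(C')$ takes every integer value.

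For $n=2$ start with a Hirzebruch surface whose boundary is a section of self-intersection $s$. Here $s$ can be any integer, and the logarithmic Chern numbers are $c_2=2$ and $c_1^2=4-s$. Adding a fibre to the boundary lowers $c_2$ by one. Blowing up an interior point without enlarging the boundary raises $c_2$ by one. In both cases the change of $c_1^2$ does not depend on $s$. So all pairs of integers occur.

For $n=1$ the Chern number is the Euler characteristic of a punctured curve.
\end{proof}

Two cases are not settled here. Theorems \ref{T2} and \ref{T3} rest on (F1) and (F2), and hence on resolution of singularities. In positive characteristic we obtain Theorem \ref{T1} only as an equality of Chern numbers. Also, we do not know which non-affine threefolds satisfy the conclusion of Theorem \ref{T4}.

\end{document}
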